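\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}\newcommand{\LL}{\mathbb{L}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}\newcommand{\cV}{\mathcal{V}}
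\newcommand{\cW}{\mathcal{W}}\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sB}{\mathsf{B}}\newcommand{\sG}{\mathsf{G}}
\newcommand{\Fun}{\mathsf{Fun}}\newcommand{\St}{\mathsf{St}}
\newcommand{\Vect}{\mathsf{Vect}}\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\QCoh}{\mathsf{QCoh}}\newcommand{\IndCoh}{\mathsf{IndCoh}}
\newcommand{\Sph}{\mathsf{Sph}}\newcommand{\PS}{2\mathsf{Perv}}
\newcommand{\Sh}{\mathsf{Sh}}\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\Tr}{\mathsf{Tr}}\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\Spec}{\mathsf{Spec}}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}

\title{The trace of perverse schobers and sheaves on the free loop space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gammage and Hilburn conjectured that the categorical trace of a 2-category of perverse schobers is a category of sheaves on the loop space. We prove this, $S^1$-equivariantly, for schobers with singularities along any simple normal crossings divisor in any complex manifold, and in particular for every conic Lagrangian over a Riemann surface. The loops must be taken smooth rather than formal, and the singular support condition, which the conjecture left unspecified, is a positivity condition on the symplectic action.
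\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex manifold, let $D=D_1\cup\dots\cup D_r$ be a simple normal crossings divisor (each $D_i$ is smooth but possibly disconnected), and let $\LL_D\subset T^*X$ be the union of the zero-section and the conormals to the strata of $D$. Let $\fL X$ be the space of smooth loops $\gamma:S^1\to X$ which meet each $D_i$ only to finite order. This is an open subset of $C^\infty(S^1,X)$ whose complement has infinite codimension.

A \emph{contact} of $\gamma$ is a pair $c=(i,t_c)$ with $\gamma(t_c)\in D_i$, and we write $f_c$ for a local equation of $D_i$ at that point. Covectors at $\gamma$ are distributions with values in $\gamma^*T^*X$, paired with variations of $\gamma$ by taking real parts. Consider the conic Lagrangian
\begin{equation}\label{eq:Lambda}
\Lambda=\Big\{\Big(\gamma,\ \sum_c p_c\,df_c\Big)\ \Big|\ (f_c\circ\gamma)\,p_c=0,\quad \sqrt{-1}\,\big\langle p_c,(f_c\circ\gamma)'\big\rangle\in\RR_{\geq0}\Big\}\subset T^*\fL X,
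\end{equation}
where each $p_c$ is a complex distribution supported at $t_c$. Our main result is the following.

\begin{mainthm}[The trace conjecture for normal crossings]\label{thm:A}
There is an equivalence of $S^1$-categories
\begin{equation}\label{eq:main}
\Tr\big(\PS_{\LL_D}(X)\big)\simeq\Sh^!_\Lambda(\fL X)
\end{equation}
between the trace of the 2-category of perverse schobers on $X$ with singularities along $D$ and the renormalized category of sheaves on $\fL X$ with singular support in $\Lambda$. For any union $\LL$ of irreducible components of $\LL_D$, it induces an equivalence of $S^1$-categories
\begin{equation}\label{eq:mainL}
\Tr\big(\PS_{\LL}(X)\big)\simeq\Sh^!_{\Lambda(\LL)}(\fL X),
\end{equation}
where the right-hand side consists of the objects whose microstalks vanish at the delta-function covectors with values in the other components.
\end{mainthm}

The categories in the theorem are introduced in Definitions \ref{def:schobers}, \ref{def:ren} and \ref{def:LambdaL}. The renormalized category $\Sh^!_\Lambda$ is related to the ordinary sheaf category $\Sh_\Lambda$ as $\IndCoh$ is to $\QCoh$. The two have the same bounded below objects, and the difference accounts for loops lying inside $D$.

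An equivalence of the form \eqref{eq:mainL} was conjectured by Gammage and Hilburn in \cite{GH}. They established it for $(X,D)=(\CC,0)$, without the circle action, by matching both sides with ind-coherent sheaves on the Betti loop space of the 3d mirror $\CC/\CC^\times$. The case $D=\emptyset$ is a categorified form of the theorems of Goodwillie and Jones \cite{Goo,Jon}. We know of no earlier cases beyond these and their formal consequences.

On a Riemann surface, $\PS_{\LL_D}(X)$ is the 2-category of schobers in the sense of \cite{KS14}, and every closed conic complex Lagrangian lies in some $\LL_D$. Thus Theorem \ref{thm:A} settles the conjecture for all smooth curves. In higher dimensions we define the 2-category by gluing the local models of \cite{GHMG}.

\subsection{Traces and locality}
A general pair $(X,D)$ has no known 3d mirror, so we use mirror symmetry only in coordinate charts. The obstacle to gluing is that the trace is not local on $X$, as is already visible for local systems \cite{ST}. We will show that it is local on the loop space, for reasons which have nothing to do with schobers.

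Let $\sB$ be a basis of a topological space $X$. A \emph{necklace} is a function $\nu:S^1\to\sB$, locally constant away from finitely many jumps, such that for every $t$ we have $\nu(t)\subset\nu(t')$ for all $t'$ near $t$. Necklaces are ordered by pointwise inclusion, and each one determines the open set of loops with $\gamma(t)\in\nu(t)$ for all $t$. \emph{Cut points} for $\nu$ are cyclically ordered points $t_1,\dots,t_n$, with $n\geq2$, which include the jumps. We write $V_s=\nu(t_s)$, and $U_s$ for the value of $\nu$ on $(t_s,t_{s+1})$.

Let $\cV$ be a presentably symmetric monoidal category, and let $O\to X$ be a map of sets. Suppose that $\cW$ is a functor from $\sB$ to $\cV$-enriched categories, that the objects of $\cW(U)$ form the preimage $O(U)$ of $U$, and that the transition functors are the inclusions on objects. Put $\cW(X)=\varinjlim_{\sB}\cW(U)$.

\begin{mainthm}\label{thm:B}
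There is a functor $T_\cW$ from necklaces to $\cV$ such that
\begin{equation}\label{eq:localize}
\Tr(\cW(X))\simeq\varinjlim_\nu T_\cW(\nu).
\end{equation}
For any choice of cut points, its value is the cyclic relative tensor product
\begin{equation}\label{eq:cyclic}
T_\cW(\nu)\simeq\cW(U_1)\otimes_{\cW(V_2)}\cW(U_2)\otimes_{\cW(V_3)}\cdots\otimes_{\cW(V_n)}\cW(U_n)\otimes_{\cW(V_1)},
\end{equation}
in which the last factor is tensored with the first. The equivalence \eqref{eq:cyclic} is natural in $(O,\cW)$, and in $\nu$ for fixed cut points.
\end{mainthm}

The proof adapts the configuration-space methods of factorization homology \cite[\S5.5]{HA}, \cite{AF}. For schobers, \eqref{eq:cyclic} is usually a category of multifiltered vector spaces. The geometric part of our argument identifies the filtration indices with winding numbers of loops around $D$.

\subsection{Further remarks}
The loop space used in \cite{GH} for $X=\CC$ is the formal one, $\CC((t))$, and our category agrees with theirs in that case (Example \ref{ex:C}). Formal loops do not suffice in general. If $X$ is an elliptic curve and $\LL$ is the zero-section, the trace is $\Loc(\fL X)\simeq\prod_{\ZZ^2}\Loc(X)$. But every formal loop in $X$ extends over the formal disk, so local systems on formal loops give only one of these factors.

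The loops which meet $D$ form a cooriented real hypersurface in $\fL X$. An object of $\Sh_\Lambda(\fL X)$ gives a local system on the loop space of $X\setminus D$, together with wall-crossing maps which are coherent along all the singularities of this hypersurface. The idea of reading Picard--Lefschetz formulas as wall-crossing in a space of paths, in the manner of Vassiliev, is due to Kapranov, Soibelman and Soukhanov \cite[\S1.1]{KSS}. Wall-crossing morphisms on the space of knots were considered by Shirokova \cite{Shi}.

The quantity $\langle p_c,(f_c\circ\gamma)'\rangle$ in \eqref{eq:Lambda} is the contribution of $c$ to the holomorphic symplectic action $\oint p\,d\gamma$. So $\Lambda$ lies over a ray for the action, as thimbles do. This agrees with the expectation in \cite{GH} that the trace should model a Fukaya--Seidel category of $T^*\fL X$.

Our proofs apply without change to separable complex Hilbert manifolds. Theorem \ref{thm:A} therefore holds for a quotient stack $X/G$, with $G$ a linear algebraic group preserving each $D_i$, if both sides are defined on the Borel construction. We do not treat divisors with worse singularities, for which schobers have been defined in particular cases \cite{BKS,DW,Oki}.

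\subsection{Categorical conventions}
Categories are $\infty$-categories. We write $\Vect$ for the derived category of complex vector spaces, and $\St$ for the category of presentable stable $\CC$-linear categories and continuous functors. A colimit in $\St$ is the limit along the right adjoints. When applying Theorem \ref{thm:B} to $\St$-enriched categories, we take for $\cV$ the presentable subcategory of compactly generated categories and functors preserving compact objects. Its inclusion into $\St$ preserves colimits and tensor products.

Enriched categories have specified sets of objects, as for the categorical algebras of \cite{GeH}. An equivalence between them is a fully faithful, essentially surjective functor. The trace $\Tr(\cC)$ is the realization of the cyclic bar construction, with the circle action that it carries as factorization homology \cite{AMGR}. As in \cite{GH}, the trace of the 2-category $\Fun(\cC,\St)$ means $\Tr(\cC)$.

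Sheaves are objects of the unbounded derived category. We will often use the following fact, which we call \emph{descent}. Let $(Z_g)$ be a monotone family of open subsets of a space $Z$, indexed by a poset, such that $\{g\mid z\in Z_g\}$ is cofiltered (in particular nonempty) for every $z\in Z$. Then $Z$ is weakly equivalent to the homotopy colimit of the $Z_g$ \cite[Theorem A.3.1]{HA}, and $\Sh(Z)\simeq\varprojlim\Sh(Z_g)$ by hyperdescent.

\section{Proof of Theorem \ref{thm:A}}

We define the 2-category of schobers in \S\ref{ss:schobers} and prove Theorem \ref{thm:B} in \S\ref{ss:localize}. In \S\ref{ss:spectral} we compute the local traces $T_\cW(\nu)$, and in \S\S\ref{ss:winding}--\ref{ss:generic} we compute the local sheaf categories. The two are matched in \S\ref{ss:equiv}. The last two subsections treat the circle action and the Lagrangians $\LL\subset\LL_D$.

\subsection{Schobers on a normal crossings pair}\label{ss:schobers}
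Let $\cY=\CC/\CC^\times$, with coordinate $\xi:\cO(-1)\to\cO$. Its Betti loop space is
\[
\cL_B\cY\simeq\big(\Spec\,\CC[\xi,\eta^{\pm1}]/(\xi(\eta-1))\big)/\CC^\times .
\]
Put $\cY_\Psi=\cY$ and $\cY_\Phi=0/\CC^\times$. Let $\cA$ be the $\St$-enriched category with objects $\Psi,\Phi$ and with $\cA(a,b)=\IndCoh(\cY_a\times_\cY\cY_b)$, composition being convolution. We rely on the following two results, which are combined in the same way in \cite[\S1.1]{GH}.

\begin{theorem}\label{thm:input}
\leavevmode
\begin{enumerate}
\item \cite[Theorem B]{GHMG} The 2-category $\Sph$ of spherical adjunctions is equivalent to $\Fun(\cA,\St)$. The values at $\Psi$ and $\Phi$ are the nearby and vanishing cycles, and the twist of the nearby cycles and its inverse are given by $\cO(\pm1)$.
\item \cite[Theorem 1.2.12]{BZNP} Pull-push along $\cY_a\times_\cY\cY_a\leftarrow\cY_a\times_\cY\cL_B\cY\to\cL_B\cY$ induces an equivalence $\Tr(\cA)\simeq\IndCoh(\cL_B\cY)$.
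\end{enumerate}
\end{theorem}

On the full subcategory with object $\Psi$, the construction in (2) is the equivalence $\Tr(\QCoh(\cY))\simeq\QCoh(\cL_B\cY)$ of \cite{BZFN}, followed by the standard embedding of $\QCoh$ in $\IndCoh$. By base change, it sends the identity of $\Phi$ to the structure sheaf $\cO/\xi$ of $\cL_B\cY_\Phi$.

Regard $\cA$ as linear over $\Gr=\Fun(\ZZ,\Vect)$, with $1\in\ZZ$ acting by $\cO(-1)$. The Rees construction identifies the $\Gr$-algebra $\cA(\Psi,\Psi)=\QCoh(\cY)$ with $\Fun(\ZZ_\leq,\Vect)$, where $\ZZ_\leq$ is the ordered group of integers.

For an open set $U\subset X$, put $I(U)=\{i\mid U\cap D_i\neq\emptyset\}$. Call $U$ a \emph{ball} if there is a diffeomorphism $U\cong\CC^{I(U)}\times\RR^m$ taking each $D_i\cap U$, for $i\in I(U)$, to the $i$th coordinate hyperplane. The balls form a basis $\sB$. Let $\widetilde X_i$ be the real oriented blowup of $X$ along $D_i$, and let $O$ be the set of points of $\widetilde X_1\times_X\dots\times_X\widetilde X_r$. For $x\in O$, set $a_i(x)=\Phi$ if $x$ lies over $D_i$, and $a_i(x)=\Psi$ otherwise.

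For a ball $U$ and $x,y\in O(U)$, let $\pi_i^U(x,y)$ be the set of homotopy classes of paths between their images in the preimage of $U$ in $\widetilde X_i$. It is a point if $i\notin I(U)$. Otherwise it is a $\ZZ$-torsor, on which $1$ acts by inserting a positive meridian. Define
\[
\cW_i(U)(x,y)=\begin{cases}\cA(a_i(x),a_i(y))\otimes_{\Gr}\Fun(\pi^U_i(x,y),\Vect)&i\in I(U),\\ \Vect&i\notin I(U),\end{cases}
\]
and $\cW(U)(x,y)=\bigotimes_i\cW_i(U)(x,y)$. Composition comes from $\cA$ and from concatenation of paths. An inclusion of balls acts on paths, and so, using the unit of $\cA(\Psi,\Psi)$, these enriched categories are functorial in $U$. Every combination of the $a_i$ with $i\in I(U)$ occurs in $O(U)$, so we have equivalences
\begin{equation}\label{eq:factor}
\cW(U)\xrightarrow{\ \sim\ }\bigotimes_i\cW_i(U)\simeq\cA^{\otimes I(U)},
\end{equation}
the first of which is natural in $U$.

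\begin{definition}\label{def:schobers}
The 2-category of perverse schobers on $(X,D)$ is
\[
\PS_{\LL_D}(X)=\varprojlim_{U\in\sB}\Fun(\cW(U),\St)=\Fun(\cW(X),\St).
\]
Let $\LL\subset\LL_D$ be a union of components. A point of $X$, or a point of $O$ above it, is \emph{forbidden} if the conormal to its connected stratum is not contained in $\LL$. We let $\PS_\LL(X)$ be the full sub-2-category of schobers which vanish on all forbidden objects.
\end{definition}

The value of a schober at $x$ is its iterated vanishing cycle category. For $\CC^n$ with its coordinate hyperplanes, \eqref{eq:factor} recovers the 2-category of \cite{GHMG}, and passing to $\LL$ is the operation called stop removal there.

\begin{example}
Let $X$ be a Riemann surface. The linearized fundamental groupoid of $U\setminus D$ maps to $\cW(U)$, and this is an equivalence if $U$ misses $D$. On the contractible poset of balls containing a given point of $D$, it is the constant arrow $B\Gr\to\cA$. Taking colimits and using descent, we find
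\[
\PS_{\LL_D}(X)\simeq2\Loc(X\setminus D)\times_{\prod_D2\Loc(S^1)}\prod_D\Sph .
\]
A schober is therefore a local system of categories on $X\setminus D$, with a spherical adjunction at each puncture whose twist gives the monodromy, as in \cite{KS14}.
\end{example}

Let $\cW^\circ(U)\subset\cW(U)$ be the full subcategory on the objects $U\setminus D$. It has a nonlinear model. Let $\Pi(U)$ be the fundamental groupoid of $U\setminus D$, enriched in posets by the orders on the torsors $\pi^U_i(x,y)$. The Rees construction gives
\begin{equation}\label{eq:linearize}
\cW^\circ(U)(x,y)\simeq\Fun(\Pi(U)(x,y),\Vect),
\end{equation}
where composition and the transition functors act by left Kan extension.

\subsection{Localizing the trace}\label{ss:localize}
In this subsection $(X,\sB,O,\cW)$ is arbitrary, as in Theorem \ref{thm:B}. Such a $\cW$ is an algebra over a colored nonsymmetric operad. The colors are the triples $(U,x,y)$ with $x,y\in O(U)$, and for $n\geq0$ there is one operation
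\[
(U_1,x_0,x_1),\dots,(U_n,x_{n-1},x_n)\longrightarrow(U,x_0,x_n)
\]
whenever all the $U_j$ lie in $U$. The basic neighborhoods of a point are cofiltered, so $\cW(X)$ has object set $O$.

\begin{definition}
A \emph{broken loop} $g$ consists of
\begin{itemize}
\item a finite, possibly empty, union $J\subset S^1$ of open arcs whose closures are disjoint closed arcs;
\item a locally constant function $x:S^1\setminus J\to O$;
\item for each arc $j$ of $J$, a label $U_j\in\sB$ such that the values $x_{j-},x_{j+}$ at its endpoints lie in $O(U_j)$.
\end{itemize}
We write $g\leq g'$ if $J\subset J'$, if $x=x'$ outside $J'$, and if all labels and objects of $g$ along an arc $j'$ of $J'$ lie in $U'_{j'}$. Similarly, $g\leq\nu$ means that the label or object of $g$ at each time $t$ lies in $\nu(t)$. Let $\sG$ be the poset of broken loops and $\sG_\nu=\{g\mid g\leq\nu\}$. Composition and identities make
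\[
\Theta(g)=\bigotimes_j\cW(U_j)(x_{j-},x_{j+})
\]
into a functor $\sG\to\cV$, and we set $T_\cW(\nu)=\varinjlim_{\sG_\nu}\Theta$.
\end{definition}

We write $\overline\sG$ and $\overline\Theta$ for the same constructions applied to the single category $\cW(X)$, that is, with $X$ as the only label.

To compare colimits of $\Theta$ we use a space $Z$ of labeled configurations. A point of $Z$ consists of a finite set $\Sigma\subset S^1$, a locally constant function $x:S^1\setminus\Sigma\to O$, and for each $t\in\Sigma$ a set $U_t\in\sB$ with $x(t-),x(t+)\in O(U_t)$. It is topologized as a covering of the disjoint union of the unordered configuration spaces of $S^1$. Let $Z_g\subset Z$ be the open subset on which $\Sigma\subset J$, the functions $x$ agree outside $J$, and $U_t\subset U_j$ for $t\in\Sigma\cap j$. These sets increase with $g$. Call a subposet $\sG'\subset\sG$ \emph{admissible} if for each $z\in Z$ the poset $\{g\in\sG'\mid z\in Z_g\}$ is empty or cofiltered, and put $Z(\sG')=\bigcup_{g\in\sG'}Z_g$.

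\begin{lemma}\label{lem:compare}
\leavevmode
\begin{enumerate}
\item If $\sG'\subset\sG''$ are admissible and $Z(\sG')=Z(\sG'')$, then $\varinjlim_{\sG'}\Theta\to\varinjlim_{\sG''}\Theta$ is an equivalence.
\item The natural map $\varinjlim_\sG\Theta\to\varinjlim_{\overline\sG}\overline\Theta$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
All four colimits commute with sifted colimits in $\cW$, and every algebra is a geometric realization of free algebras. So we may suppose that $\cW$ is free on objects $M_e\in\cV$ indexed by the colors. Then $\cW(U)(x,y)$ is the coproduct of the objects $M_{e_1}\otimes\dots\otimes M_{e_n}$, over composable words from $x$ to $y$ whose letters lie in $U$. The category $\cW(X)$ is free on all the letters.

Let $\mathbb M$ be the $\cV$-valued local system on $Z$ with fibers $\bigotimes_{t\in\Sigma}M_{(U_t,x(t-),x(t+))}$. The components of $Z_g$ are products of open simplices, one for each choice of a word along every arc of $J$. Hence $\Theta(g)\simeq\varinjlim_{Z_g}\mathbb M$, naturally in $g$. By descent, $\varinjlim_{\sG'}\Theta\simeq\varinjlim_{Z(\sG')}\mathbb M$ for admissible $\sG'$, which proves (1).

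Given $z\in Z$, let $g_\epsilon$ consist of the arcs of radius $\epsilon$ around the points $t\in\Sigma$, labeled by $U_t$. The $g_\epsilon$ are coinitial among the $g$ with $z\in Z_g$. So $\sG$ is admissible and $Z(\sG)=Z$. The same reasoning applies to $\overline\sG$, with the same space $Z$, and both sides of (2) are identified with $\varinjlim_Z\mathbb M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We first prove \eqref{eq:cyclic}. The poset $\sG_\nu$ is downward closed in $\sG$, hence admissible. Using the $g_\epsilon$, we see that $Z(\sG_\nu)$ consists of the configurations whose label or object at each time $t$ lies in $\nu(t)$.

Choose $m_s\in(t_s,t_{s+1})$. Let $\sG'_\nu\subset\sG_\nu$ consist of the broken loops of the following form. Each $m_s$ lies in a \emph{main} arc, which is contained in $(t_s,t_{s+1})$ and labeled $U_s$. Between the main arcs at $m_{s-1}$ and $m_s$, all arcs are labeled $V_s$ and all objects lie in $O(V_s)$.

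Any $z\in Z(\sG_\nu)$ lies in $Z_g$ for some $g\in\sG'_\nu$: use the arcs $(t_s+2\epsilon,t_{s+1}-2\epsilon)$ and $(t_s-\epsilon,t_s+\epsilon)$. Two such broken loops have a common lower bound with the same property, obtained by intersecting their sets $J$. By Lemma \ref{lem:compare}(1), $T_\cW(\nu)\simeq\varinjlim_{\sG'_\nu}\Theta$.

The sets $J$ which occur in $\sG'_\nu$ form a product of posets $\mathsf I_s$, where $\mathsf I_s$ records $J\cap[m_{s-1},m_s]$. Taking the ordered set of components of the complement defines functors $\mathsf I_s\to\Delta^{op}$. For fixed $J$, the coproduct of $\Theta$ over all choices of $x$ is the corresponding term of the multisimplicial bar construction for \eqref{eq:cyclic}. It remains to see that $\mathsf I_s\to\Delta^{op}$ is cofinal. An object of the comma category under $[k]$ is an element of $\mathsf I_s$ together with a distribution of $k$ points among its components. By descent, this comma category is weakly equivalent to the space of $k$-element subsets of an open interval, which is contractible. This proves \eqref{eq:cyclic}. The construction has the stated naturality.

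Applied to the single category $\cW(X)$ with two cut points, \eqref{eq:cyclic} gives $\varinjlim_{\overline\sG}\overline\Theta\simeq\Tr(\cW(X))$. By Lemma \ref{lem:compare}(2), this is $\varinjlim_\sG\Theta$.

Finally, $\varinjlim_\nu T_\cW(\nu)$ is the colimit of $\Theta$ over the poset of pairs $g\leq\nu$. A \emph{thickening} of $g$ is a necklace which equals $U_j$ on each arc $j$, and equals a fixed neighborhood of the object $x$ on each component of $S^1\setminus J$. Small thickenings are cofiltered, and they are coinitial among the necklaces above $g$. So the projection from pairs to $\sG$ is a cartesian fibration with cofiltered fibers. It is therefore cofinal, and \eqref{eq:localize} follows.
\end{proof}

\begin{remark}\label{rem:refine}
Let $\mathsf N$ be a set of necklaces which contains all sufficiently small thickenings of each broken loop. The last paragraph of the proof shows equally that $T_\cW(\nu)\simeq\varinjlim_{\mu\in\mathsf N,\,\mu\leq\nu}T_\cW(\mu)$.
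\end{remark}

\subsection{The local spectral categories}\label{ss:spectral}
We return to schobers and abbreviate
\[
T=T_\cW,\qquad T^\circ=T_{\cW^\circ},\qquad E=T_\Pi,
\]
where $E$ is computed with $\cV$ the category of small categories. The functor $\Fun(-,\Vect)$, with left Kan extensions, is symmetric monoidal and preserves colimits. So \eqref{eq:linearize} gives $T^\circ(\nu)\simeq\Fun(E(\nu),\Vect)$.

For a necklace $\nu$, the set $A_i(\nu)=\{t\mid i\in I(\nu(t))\}$ is either $S^1$ or a finite union of open arcs. Call $\nu$ \emph{generic} if no $A_i(\nu)$ is the whole circle. Put
\[
R(\nu)=\bigsqcup_i\pi_0A_i(\nu),\qquad\cY_\nu=\prod_{\alpha\in R(\nu)}\cY_\alpha,
\]
where $\cY_\alpha=\cY$ if $\alpha$ is an arc and $\cY_\alpha=\cL_B\cY$ if $\alpha$ is a circle. We write $\xi_\alpha$ for the coordinate $\xi$ on the factor $\cY_\alpha$.

\begin{proposition}\label{prop:spectral}
\leavevmode
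\begin{enumerate}
\item The functor $\iota_\nu:T^\circ(\nu)\to T(\nu)$ is equivalent to the standard embedding $\QCoh(\cY_\nu)\to\IndCoh(\cY_\nu)$. Evaluation at the objects of $E(\nu)$ is corepresented by the line bundles $\cO(\chi)$, $\chi\in\ZZ^{R(\nu)}$, all of which occur.
\item If $\nu$ is generic, then $E(\nu)\simeq\ZZ_\leq^{R(\nu)}$. For $\alpha\subset A_i(\nu)$, inserting a meridian of $D_i$ at a time in $\alpha$ raises the coordinate $\alpha$ by one.
\end{enumerate}
\end{proposition}

\begin{proof}
Cyclic tensor products are invariant under equivalences and commute with tensor products. By \eqref{eq:cyclic} and \eqref{eq:factor}, each of $T$, $T^\circ$ and $E$ therefore factors over $i$, and we may treat one $\cW_i$ at a time.

Suppose that $A_i(\nu)\neq S^1$. At a cut point outside $A_i(\nu)$, the category $\cW_i(V_s)$ is equivalent to the unit, so \eqref{eq:cyclic} breaks into one factor for each arc of $A_i(\nu)$. Along such an arc, all the transition functors are equivalences between copies of $\cA$. The factor is thus $\cA(\Psi,\Psi)=\QCoh(\cY)$, for both $T$ and $T^\circ$. For $E$ it is $\ZZ_\leq$.

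Suppose that $A_i(\nu)=S^1$. Then all the transition functors are equivalences. They are induced by equivalences of groupoids $B\ZZ$ which are the identity on $\ZZ$, so their composite around the circle is isomorphic to the identity. We obtain the functor $\Tr(\QCoh(\cY))\to\Tr(\cA)$, which is described by Theorem \ref{thm:input}.

Every object of $E(\nu)$ comes from degree zero of the bar construction. These objects correspond to products of the $\cO(k)\in\cA(\Psi,\Psi)$, which gives the claim about line bundles.
\end{proof}

\subsection{Winding numbers on the loop space}\label{ss:winding}
We identify $\Sym^m(\Delta)$, for $\Delta\subset\CC$, with the space of monic polynomials of degree $m$ whose roots lie in $\Delta$. Near each contact we view the loop parameter as real.

\begin{lemma}\label{lem:chart}
Let $\gamma\in\fL X$ have contacts $c$ of orders $m_c$. There are arbitrarily small neighborhoods $\Omega$ of $\gamma$, disks $\Delta_c$ centered at $t_c$, and smooth maps
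\[
q=(P_c):\Omega\to\prod_c\Sym^{m_c}(\Delta_c)
\]
with the following properties. The map $q$ is isomorphic to a projection with convex fiber. For $\gamma_1\in\Omega$ we have $f_c\circ\gamma_1=u_c(\gamma_1)P_c(\gamma_1)$ on an interval containing $\overline\Delta_c\cap\RR$, where $u_c$ is nowhere zero and smooth in $\gamma_1$. The contacts of $\gamma_1$ are the real roots of the $P_c(\gamma_1)$.
\end{lemma}

\begin{proof}
This is Malgrange preparation with parameters. Take $t_c=0$ and $m=m_c$. By the smooth division theorem \cite[\S7.5]{Hor}, for $P$ monic and near $t^m$, any smooth function $\varphi$ can be written near $0$ as $\varphi=u(P,\varphi)P+\rho(P,\varphi)$, with $\rho$ a polynomial of degree less than $m$. Here $u$ and $\rho$ are smooth in $P$ and continuous linear in $\varphi$.

At $P=t^m$ and $\varphi=f_c\circ\gamma=u_0t^m$ we have $\rho=0$. The derivative of $\rho$ in $P$ at this point is $\delta P\mapsto-u_0\,\delta P\bmod t^m$, which is invertible. The implicit function theorem with parameters \cite{Glo06} solves $\rho=0$ for $P$ as a smooth function of $\varphi$, with derivative $\delta\varphi\mapsto\delta\varphi/u_0\bmod t^m$.

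Since $D$ has normal crossings, the jets of the functions $f_c\circ\gamma$ at the different contacts can be varied independently. So $dq$ is surjective. A smooth map to a finite-dimensional manifold with surjective differential is locally a projection \cite{Glo15}.
\end{proof}

We call $\Omega$ a \emph{Weierstrass chart} centered at $\gamma$. Let $w_c$ be the number of roots of $P_c$ in the open upper half-plane. We obtain a map
\[
w_\Omega=(w_c):\Omega\to\prod_c\{0<1<\dots<m_c\},
\]
which is continuous when upward closed sets are declared open.

For a smooth function $\varphi:S^1\to\CC$ with zeros of finite order, let $w(\varphi)$ be the lower limit of the winding numbers of nowhere zero functions tending to $\varphi$. When a root $z$ crosses a real interval upward, the variation of $\arg(t-z)$ along that interval jumps by $2\pi$. Hence
\begin{equation}\label{eq:winding}
w=w(\varphi)+\sum_cw_c
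\end{equation}
on a Weierstrass chart centered at $\varphi$. For general $X$, the same argument shows that $\sum_cw_c$ is, up to a constant, the lower semicontinuous extension of the local linking number with $D$. Each $w_c$ is lower semicontinuous, so the fibers of $w_\Omega$ agree locally with the fibers of this sum. Their germs are therefore independent of the chart. Call a sheaf on an open subset of $\fL X$ \emph{winding-constructible} if it is locally constant on the fibers of every $w_\Omega$.

\begin{lemma}\label{lem:poset}
Let $w:Y\to Q$ be a continuous map to a finite poset. Suppose that for all $a\leq b$, the space $Y_{[a,b]}=w^{-1}[a,b]$ is weakly contractible and has a basis of contractible open sets. Then $w^*:\Fun(Q,\Vect)\to\Sh(Y)$ is fully faithful, and its image consists of the sheaves which are locally constant on the fibers of $w$.
\end{lemma}

\begin{proof}
On the spaces $Y_{[a,b]}$, the category of locally constant sheaves is $\Vect$ \cite{HPT}. The stable category $\Fun(Q,\Vect)$ is generated under finite limits by the functors $V_{\leq b}$ which equal $V\in\Vect$ on $Q_{\leq b}$ and vanish elsewhere. The sections of $w^*V_{\leq b}$ over $w^{-1}(Q_{\geq a})$ are $\Gamma(Y_{[a,b]},V)$. This is $V$ if $a\leq b$, and zero otherwise. Thus $\mathrm{id}\to w_*w^*$ is an isomorphism. A sheaf which is locally constant on the fibers is a finite extension of constant sheaves on fibers, extended by zero, and these lie in the image.
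\end{proof}

\begin{lemma}\label{lem:roots}
Let $\Delta$ be $\CC$ or a disk centered on $\RR$, and let $0\leq a\leq b\leq m$. The space of polynomials in $\Sym^m(\Delta)$ having at least $a$ and at most $b$ roots in the open upper half-plane is contractible.
\end{lemma}

\begin{proof}
Move the roots horizontally to a vertical line through the center. If $y_1\geq\dots\geq y_m$ are their imaginary parts, what remains is the nonempty convex set defined by $y_a>0\geq y_{b+1}$, where undefined terms are omitted.
\end{proof}

These spaces are semialgebraic, so they have bases of contractible open sets. Lemma \ref{lem:poset} therefore applies to every Weierstrass chart and to its finite-dimensional base.

We can now explain the singular support condition. Suppose that $\varphi=uP$ with $u$ nowhere zero, and that a distribution $p$ satisfies $\varphi p=0$. Then $\langle p,\delta\varphi\rangle=\langle up,\delta P\rangle$ and $\langle p,\varphi'\rangle=\langle up,P'\rangle$. So on a Weierstrass chart $\Lambda=q^*\Lambda_q$, where $\Lambda_q$ is defined by \eqref{eq:Lambda} with the polynomials $P_c$ in place of the $f_c\circ\gamma$. The set $\Lambda_q$ is a union of sectors in the conormal bundles to the strata given by the multiplicities of the real roots.

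\begin{definition}
A sheaf on an open subset of $\fL X$ has \emph{singular support in $\Lambda$} if on every Weierstrass chart it has the form $q^*G$ with $SS(G)\subset\Lambda_q$. We write $\Sh_\Lambda$ for the category of such sheaves.
\end{definition}

\begin{proposition}\label{prop:SS}
A sheaf has singular support in $\Lambda$ if and only if it is winding-constructible.
\end{proposition}

\begin{proof}
We use the microlocal cut-off lemma \cite[Proposition 5.2.3]{KS90} (see \cite{RS} for unbounded complexes). For a closed convex cone $\Gamma$ in a vector space, it says that a sheaf is pulled back from the topology of $\Gamma$-stable open sets if and only if its singular support pairs nonpositively with $\Gamma$. If we use the mean of the roots and the recentered polynomial as coordinates on $\Sym^m(\CC)$, then translating all the roots by $\zeta$ is a linear translation. Its velocity is $-\zeta P'$.

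By Lemma \ref{lem:poset}, a winding-constructible sheaf on a chart is $q^*G$, with $G$ pulled back from the poset. To bound $SS(G)$ at a point, factor the polynomials there according to their distinct roots. The sheaf $G$ is locally constant along the factors belonging to nonreal roots. So we may suppose that each $P_c$ has a single root, which is real, and that $G$ is pulled back from the poset on all of $\prod_c\Sym^{m_c}(\CC)$.

Every covector at this point is a collection $(p_c)$ with $P_cp_c=0$. Preimages of upward closed sets are stable under translating the roots of each $P_c$ by any $\zeta_c$ with $\im\zeta_c\geq0$. So the cut-off lemma gives $\re\big(\zeta\langle p_c,P_c'\rangle\big)\geq0$ on $SS(G)$ whenever $\im\zeta\geq0$. This is the condition in \eqref{eq:Lambda}.

Conversely, suppose that $SS(G)\subset\Lambda_q$. Every loop is the center of a chart, so it suffices to show that $G$ is constant on the set $Y_0$ where all roots have imaginary part $\leq0$. Let $j:Y_0^\circ\to Y_0$ be the contractible open subset where all imaginary parts are negative. Over it $\Lambda_q$ is the zero-section, so $j^*G$ is constant. Points of $Y_0$ have small neighborhoods which meet $Y_0^\circ$ in products of symmetric powers of disks and half-disks. Hence $j_*j^*G$ is constant as well.

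The stalk at $(P_c)$ of the map $G|_{Y_0}\to j_*j^*G$ is generization along the path $s\mapsto(P_c(t+\sqrt{-1}s))$, which lies in $Y_0^\circ$ for small $s>0$. The velocity of this flow pairs nonnegatively with $\Lambda_q$. By the cut-off lemma in a flow box, the restriction of $G$ to the path has the same sections on $(-\epsilon,\epsilon)$ and on $(0,\epsilon)$. So the generization map is an isomorphism.
\end{proof}

\subsection{The local automorphic categories}\label{ss:generic}
For a necklace $\nu$, let $\fL_\nu\subset\fL X$ be the open set of loops with $\gamma(t)\in\nu(t)$ for all $t$. We will use the fact that a submersion with contractible fibers is a trivial Serre fibration \cite[Lemma 2.2]{Wei}.

Fix a generic necklace $\mu$, and consider the open tube $N=\{(t,x)\in S^1\times X\mid x\in\mu(t)\}$. Its projection to $S^1$ is a trivial Serre fibration. The preimage of $D_i$ in $N$ is a disjoint union of closed pieces $D_\alpha$, one over each arc $\alpha$ of $A_i(\mu)$. Complex line bundles on $N$ are trivial, so $D_\alpha$ has a smooth equation $f_\alpha:N\to\CC$, which near $D_\alpha$ is a nowhere zero multiple of a local equation of $D_i$.

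The part of $N$ over $S^1\setminus\alpha$ is closed and simply connected, so $f_\alpha$ has a logarithm there. Extending this logarithm smoothly to $N$ and dividing by its exponential, we arrange that $f_\alpha=1$ over $S^1\setminus\alpha$. Define
\[
w_\mu:\fL_\mu\to Q_\mu:=\ZZ_\leq^{R(\mu)},\qquad w_\mu(\gamma)_\alpha=w\big(t\mapsto f_\alpha(t,\gamma(t))\big).
\]
As in \eqref{eq:winding}, on a Weierstrass chart the coordinate $\alpha$ is a constant plus the sum of the $w_c$ over the contacts with $D_\alpha$. Thus $w_\mu$ is continuous and locally bounded. By Proposition \ref{prop:SS}, $\Sh_\Lambda(\fL_\mu)$ consists of the sheaves which are locally constant on its fibers.

The next proposition is the main geometric step of the proof.

\begin{proposition}\label{prop:generic}
For a generic necklace $\mu$, the map $w_\mu$ is surjective, and pullback is an equivalence $w_\mu^*:\Fun(Q_\mu,\Vect)\xrightarrow{\sim}\Sh_\Lambda(\fL_\mu)$.
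\end{proposition}

\begin{proof}
The sets $w_\mu^{-1}[a,b]$ are locally products of semialgebraic sets with convex sets, and their interiors exhaust $\fL_\mu$. We will show that they are weakly contractible for all $a\leq b$. The proposition then follows by applying Lemma \ref{lem:poset} to each finite interval of $Q_\mu$ and passing to the limit.

\emph{Step 1: from loops to functions.} Consider the manifolds
\begin{align*}
M&=\{(t,x,h)\in N\times\CC^{R(\mu)}\mid |\im h_\alpha|<\pi/2\text{ whenever }t\notin\alpha\},\\
M'&=\{(t,z)\in S^1\times\CC^{R(\mu)}\mid\re z_\alpha>0\text{ whenever }t\notin\alpha\},
\end{align*}
and the map $\kappa:M\to M'$ given by $z_\alpha=e^{h_\alpha}f_\alpha(t,x)$. It is a submersion because $D$ has normal crossings.

In the fiber over $(t,z)$, the coordinates $h_\alpha$ with $t\notin\alpha$ are determined, and those with $z_\alpha=0$ are free. The remaining data are a point $x$ of one stratum of the ball $\mu(t)$, together with logarithms at $x$ of the equations of those branches of $D\cap\mu(t)$ which do not contain this stratum. These data form the universal cover of the stratum, which is contractible. So $\kappa$ is a trivial Serre fibration.

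The induced map on spaces of smooth sections over $S^1$ is also a trivial Serre fibration. Indeed, take a family of smooth sections of $M'$ parametrized by a disk, with a lift over the boundary sphere. It has a continuous lift over the disk. Approximate this lift uniformly, relative to the boundary, by a continuous family of smooth sections. Then correct the approximation so that it lies over the given family, by lifting short geodesics horizontally for a connection on $\kappa$.

The sections of $M$ are pairs $(\gamma,h)$ with $h$ in a convex set, and multiplication by $e^h$ changes neither orders of zeros nor $w$. It follows that $w_\mu^{-1}[a,b]$ is weakly equivalent to a product over $\alpha$ of spaces
\[
\cF_K=\{\varphi\in C^\infty(S^1,\CC)\text{ with zeros of finite order}\mid\re\varphi|_K>0,\ a_\alpha\leq w(\varphi)\leq b_\alpha\},
\]
where $K=S^1\setminus\alpha$ is a closed arc or a point.

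\emph{Step 2: from functions to polynomials.} View $S^1$ as the unit circle in the $z$-plane, with $1$ as the midpoint of $K$. If $K'\subset K$ are closed arcs with $1$ in their interiors, an isotopy compressing $K$ into $K'$ shows that $\cF_K\subset\cF_{K'}$ is a homotopy equivalence. The space $\cF_{\{1\}}$ is the increasing union of these open subsets. Dividing by $\varphi(1)$, we reduce to the subspace $\cF\subset\cF_{\{1\}}$ on which $\varphi(1)=1$. It contains $z^{a_\alpha}$, so it is nonempty.

Let $\varphi_\sigma$ be a family in $\cF$ parametrized by a sphere. We claim that there is a continuous family of smooth functions $v_\sigma$ with $\re v_\sigma>0$ such that the $v_\sigma\varphi_\sigma$ are Laurent polynomials in $z$ of bounded degree. These conditions on $v_\sigma$ are convex, so by a partition of unity we may work near one parameter $\sigma_0$.

Apply Lemma \ref{lem:chart} in a M\"obius coordinate taking $S^1\setminus\{1\}$ to $\RR$, and clear denominators. This gives $\varphi_\sigma=u_\sigma P_\sigma$, with $P_\sigma$ a polynomial in $z$ of bounded degree and $u_\sigma$ nowhere zero on $S^1$. If $\ell$ is a Laurent polynomial uniformly close to $u_{\sigma_0}$, then $v_\sigma=\ell/u_\sigma$ works for $\sigma$ near $\sigma_0$. This proves the claim.

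The functions $(1-\lambda+\lambda v_\sigma)\varphi_\sigma$ for $0\leq\lambda\leq1$, divided by their values at $1$, form a homotopy inside $\cF$. It ends in the subspace of Laurent polynomials with exponents in $[-d,d]$, for some $d\geq\max(|a_\alpha|,|b_\alpha|)$.

\emph{Step 3: polynomials.} A Laurent polynomial with exponents in $[-d,d]$ and value $1$ at $1$ is the same as an effective divisor of degree $2d$ on $\mathbb P^1\setminus\{1\}$. By the argument principle, $w+d$ counts the points of this divisor in the open unit disk. After a M\"obius transformation, our subspace is therefore one of the contractible spaces of Lemma \ref{lem:roots}. So the family $\varphi_\sigma$ is nullhomotopic.
\end{proof}

\subsection{Constructing the equivalence}\label{ss:equiv}
We begin with the ordinary sheaf category.

\begin{proposition}\label{prop:tempered}
For all necklaces $\nu$ there are equivalences $T^\circ(\nu)\simeq\Sh_\Lambda(\fL_\nu)$, natural in $\nu$, under which the right adjoints of the transition functors become restriction of sheaves. The resulting equivalence $\QCoh(\cY_\nu)\simeq\Sh_\Lambda(\fL_\nu)$ is t-exact. Moreover, $\Tr(\cW^\circ(X))\simeq\Sh_\Lambda(\fL X)$.
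\end{proposition}

\begin{proof}
Let $\mu\leq\mu'$ be generic. On the tube of $\mu$, the equation $f_{\alpha'}$ is a nowhere zero multiple of the product of the $f_\alpha$, over those $\alpha\in R(\mu)$ which map to $\alpha'\in R(\mu')$. So each coordinate of $w_{\mu'}$ on $\fL_\mu$ is a constant plus a sum of coordinates of $w_\mu$. Hence there is a unique map $Q_\mu\to Q_{\mu'}$ compatible with $w_\mu$ and $w_{\mu'}$, and it is monotone.

Let $g\leq\mu$ be a broken loop for $\Pi$. An element of the poset $\Theta(g)$ determines, by concatenation, a homotopy class of loops which follow $\mu$ and avoid $D$. Taking winding numbers gives a monotone map $\Theta(g)\to Q_\mu$. These maps are strictly compatible as $g$ and $\mu$ vary, so they define a natural functor $E(\mu)\to Q_\mu$. By Proposition \ref{prop:spectral}(2) it is an equivalence. Together with Proposition \ref{prop:generic}, this gives the natural equivalence for generic necklaces.

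The objects of $\Pi$ lie outside $D$, so small thickenings of its broken loops are generic. For any $\nu$, Remark \ref{rem:refine} then gives $E(\nu)\simeq\varinjlim_\mu Q_\mu$, the colimit being over generic $\mu\leq\nu$.

On the other hand, for $\gamma\in\fL_\nu$ the generic $\mu\leq\nu$ with $\gamma\in\fL_\mu$ are cofiltered. To find a lower bound for finitely many necklaces containing $\gamma$, subdivide the circle finely, with at least one vertex mapping outside $D$. Choose a small ball around the image of each closed edge, and a still smaller ball at each vertex. By descent,
\[
\Sh_\Lambda(\fL_\nu)\simeq\varprojlim_\mu\Sh_\Lambda(\fL_\mu)\simeq\varprojlim_\mu\Fun(Q_\mu,\Vect)\simeq\Fun(E(\nu),\Vect)\simeq T^\circ(\nu),
\]
naturally in $\nu$.

Every object of $E(\nu)$ comes from some $Q_\mu$, so the stalk functors on the left are exactly the evaluation functors on the right. By Proposition \ref{prop:spectral}(1), these are the functors $\mathrm{Hom}(\cO(\chi),-)$, which determine the t-structure of $\QCoh(\cY_\nu)$. The last statement follows from Theorem \ref{thm:B} and descent for the family of all $\fL_\nu$.
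\end{proof}

Let $\cH_\nu$ be the abelian category of winding-constructible sheaves of vector spaces on $\fL_\nu$. By the proposition, it is a locally noetherian Grothendieck category. For such a category $\cH$, the unseparated derived category $\check D(\cH)$ is the category of complexes of injectives up to homotopy. Equivalently, it is the ind-completion of the bounded derived category of noetherian objects \cite{Kra}.

We recall its universal property \cite[\S C.5.8]{SAG}. Let $\cC$ be a presentable stable category with a right complete accessible t-structure compatible with filtered colimits. Then continuous t-exact functors $\check D(\cH)\to\cC$ are equivalent, by restriction, to exact colimit-preserving functors $\cH\to\cC^\heartsuit$.

\begin{definition}\label{def:ren}
The \emph{renormalized} category of sheaves with singular support in $\Lambda$ is
\[
\Sh^!_\Lambda(\fL X)=\varprojlim_\nu\check D(\cH_\nu),
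\]
where the limit is taken along restriction of sheaves.
\end{definition}

Replacing $\check D$ by the usual derived category in this formula gives $\Sh_\Lambda(\fL X)$. In particular, the two categories have the same bounded below objects.

\begin{theorem}\label{thm:equiv}
There is an equivalence $\Tr(\cW(X))\simeq\Sh^!_\Lambda(\fL X)$.
\end{theorem}

\begin{proof}
Give $T(\nu)\simeq\IndCoh(\cY_\nu)$ its standard t-structure, and let $\pi_\nu$ be the right adjoint of $\iota_\nu$. It is t-exact and is an equivalence on bounded below objects. In particular, an object is connective if and only if its image under $\pi_\nu$ is.

For $\nu\leq\nu'$, let $\phi:T(\nu)\to T(\nu')$ and $\phi^\circ:T^\circ(\nu)\to T^\circ(\nu')$ be the transition functors. The right adjoint $\phi^R$ is continuous, since $\phi$ preserves compact objects. We claim that it is t-exact.

Passing to right adjoints in $\phi\iota_\nu\simeq\iota_{\nu'}\phi^\circ$ gives $\pi_\nu\phi^R\simeq(\phi^\circ)^R\pi_{\nu'}$. The functor $(\phi^\circ)^R$ is restriction of sheaves, so $\phi^R$ preserves connective objects.

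We also have $\pi_{\nu'}\phi\simeq\phi^\circ\pi_\nu$. This can be checked on each tensor factor $\cW_i$. If $A_i(\nu)\neq S^1$, it holds because $\iota_\nu$ is an equivalence on that factor and $\iota_{\nu'}$ is fully faithful. If $A_i(\nu)=S^1$, it holds because $\phi$ and $\phi^\circ$ are both equivalences on that factor, by \eqref{eq:cyclic}. Now $\phi^\circ$ preserves connective objects, being left adjoint to a t-exact functor. Hence so does $\phi$, and $\phi^R$ is left t-exact. This proves the claim.

Thus $\nu\mapsto T(\nu)$, with the functors $\phi^R$, is a diagram of continuous t-exact functors. The $\pi_\nu$ and Proposition \ref{prop:tempered} identify its diagram of hearts with $\nu\mapsto\cH_\nu$. The universal property supplies functors $\check D(\cH_\nu)\to T(\nu)$, natural in $\nu$. They are equivalences, because $\cY_\nu$ is the quotient of a classical affine scheme of finite type by a torus, so that $\IndCoh(\cY_\nu)=\check D(\QCoh(\cY_\nu)^\heartsuit)$. By Theorem \ref{thm:B},
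\[
\Tr(\cW(X))\simeq\varinjlim_\nu T(\nu)\simeq\varprojlim_\nu\check D(\cH_\nu).\qedhere
\]
\end{proof}

\begin{example}\label{ex:C}
For $(X,D)=(\CC,0)$, the constant necklace $\CC$ is the largest one, so $\Sh^!_\Lambda(\fL\CC)\simeq\IndCoh(\cL_B\cY)$. By Betti Tate's thesis \cite{GH}, this is the category of cosheaves on $\CC((t))$ constructible for the valuation. The winding number plays the role of the valuation.
\end{example}

\subsection{Loop rotation}
Let $C\to S$ be the universal principal circle bundle, with $S$ the projective space of a Hilbert space. A \emph{patch} $b$ is a contractible open set $S_b\subset S$ with a trivialization of $C$ over it. We preorder patches by inclusion of open sets. By descent their classifying space is $S\simeq BS^1$, so an $S^1$-category is a functor on patches which inverts all arrows.

A necklace or broken loop over $b$ is an ordinary one, regarded as a constant family on $C|_{S_b}\cong S_b\times S^1$. Two such families are comparable if their patches are, and if the previous order relation holds in every fiber over the smaller patch. The family $(b,\nu)$ determines the open set $S_b\times\fL_\nu$ of $C\times^{S^1}\fL X$.

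For a patch $b$, let $\Tr_b$ be the colimit of $\overline\Theta$, and let $\Sh^!_b$ be the limit of Definition \ref{def:ren}, both taken over all families on patches $b'\leq b$. The first is the fiberwise factorization homology of $C\to S$, which defines the circle action on the trace. The second defines the action of loop rotation on sheaves.

\begin{proposition}\label{prop:rotation}
The functors $b\mapsto\Tr_b$ and $b\mapsto\Sh^!_b$ invert all arrows, and Theorem \ref{thm:equiv} lifts to an equivalence between the resulting $S^1$-categories.
\end{proposition}

\begin{proof}
We run the preceding argument with families, replacing $Z$ by $C\times^{S^1}Z$ and $Z_g$ by $S_b\times Z_g$, whose components are still contractible. Its colimit and descent steps require three kinds of posets to be cofiltered.
\begin{enumerate}
\item The broken loops containing a given configuration over $s\in S$. The $g_\epsilon$ over small patches around $s$ are coinitial, since a closed arc contained in an open one at $s$ remains so nearby.
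\item The necklaces above a given $(b,g)$. Small thickenings over the same patch $b$ are coinitial, since finitely many families of necklaces take only finitely many values.
\item The necklaces, or the generic necklaces, containing a given loop over $s$. In the proof of Proposition \ref{prop:tempered}, choose the subdivision so that the ball on each edge lies in the given necklaces on a neighborhood of the closed edge. The resulting lower bound persists over a small patch.
\end{enumerate}
Lemma \ref{lem:compare} therefore holds for families. Applied to the families over the single patch $b$, it gives $\Tr_b\simeq\Tr(\cW(X))$ and $T(b,\nu)\simeq T(\nu)$, and likewise for $T^\circ$ and $E$. The first identification is compatible with restricting a trivialization, so $\Tr_b$ inverts all arrows.

Now fix $s\in S_b$, and keep only the families whose patches contain $s$. The proof of Lemma \ref{lem:compare}, applied to the fiber of $C\times^{S^1}Z$ over $s$, shows that these families still compute $T(b,\nu)$, and that restriction to $s$ is an equivalence on colimits. This identifies each transition functor between families with a transition functor for the single circle $C_s$. The computation of $E$ and the t-exactness claim in the proof of Theorem \ref{thm:equiv} therefore carry over. Proposition \ref{prop:generic} is unaffected by the contractible factor $S_b$.

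We obtain equivalences $T(b',\nu)\simeq\check D(\cH_{b',\nu})$, natural in $(b',\nu)$, which extend the previous ones. Taking limits gives $\Tr_b\simeq\Sh^!_b$, naturally in $b$, with restriction of sheaves corresponding to the inverse of the transition functor on traces.
\end{proof}

\subsection{Smaller Lagrangians}
It remains to define the right-hand side of \eqref{eq:mainL} and to prove that equivalence.

Let $\gamma\in\fL_\nu$, and suppose that all contacts of $\gamma$ at the time $t$ have order one. Put $K=\{i\mid\gamma(t)\in D_i\}$. For $i\in K$, moving the root of the contact $(i,t)$ into the upper half-plane gives a nearby loop $\gamma_i$, and a generization map on stalks. Consider the left exact functor
\[
\cH_\nu\to\Vect^\heartsuit,\qquad F\mapsto\ker\Big(F_\gamma\to\bigoplus_{i\in K}F_{\gamma_i}\Big).
\]
Applying it to complexes of injectives defines the \emph{microstalk} $m_{\nu,\gamma,t}:\check D(\cH_\nu)\to\Vect$. If $\nu$ is generic, this is the total fiber of the cube of wall-crossing maps at time $t$. For a loop with no other contacts, that is the usual microstalk at a covector $\delta_t\sum_{i\in K}\lambda_i\,df_i\in\Lambda$ with all $\lambda_i\neq0$.

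\begin{definition}\label{def:LambdaL}
We write $\Sh^!_{\Lambda(\LL)}(\fL X)\subset\Sh^!_\Lambda(\fL X)$ for the full subcategory of objects killed by every $m_{\nu,\gamma,t}$ for which $\gamma(t)$ is forbidden.
\end{definition}

\begin{proposition}
The equivalence \eqref{eq:main} induces an $S^1$-equivariant equivalence $\Tr(\PS_\LL(X))\simeq\Sh^!_{\Lambda(\LL)}(\fL X)$.
\end{proposition}

\begin{proof}
Let $\cW_\LL(U)$ have the same objects as $\cW(U)$, with each Hom category divided by the localizing subcategory generated by composites through forbidden objects of $O(U)$. Then $\PS_\LL(X)=\Fun(\cW_\LL(X),\St)$. Such quotients are compatible with tensor products and colimits. So $T_{\cW_\LL}(\nu)=T(\nu)/\cK_\nu$, where $\cK_\nu$ is generated by the images of $\Theta(g)$ for those $g\leq\nu$ which pass through a forbidden object $x$ at some time $t$. By Theorem \ref{thm:B},
\[
\Tr(\cW_\LL(X))\simeq\varprojlim_\nu\cK_\nu^\perp\subset\Tr(\cW(X)).
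\]
This inclusion is right adjoint to an $S^1$-equivariant functor, so it is equivariant.

We now compute $\cK_\nu$. Shrinking the arcs of $g$ does not change $\Theta(g)$, so we may suppose that their closures avoid a set of cut points containing $t$. It is then enough to consider the functors
\[
\bigotimes_s\cW(U_s)(x_s,x_{s+1})\to T(\nu),\qquad x_s\in O(V_s),
\]
where the object at the cut point $t$ is $x$. These factor over $i$, and we use the description in Proposition \ref{prop:spectral}.

If $a_i(x)=\Psi$, the image of the $i$th factor lies in the subcategory generated by the twists of $\cO$. If $a_i(x)=\Phi$, it lies in the subcategory generated by the twists of $\cO/\xi_{\alpha_i}$, where $\alpha_i$ is the component of $A_i(\nu)$ containing $t$. For an arc, this holds because composition $\Psi\to\Phi\to\Psi$ is pushforward from $\cY_\Phi$. For a circle, it holds because $\cA(\Phi,\Phi)$ is generated by twists of the identity, whose trace is $\cO/\xi$.

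All these generators are attained. To see this, choose the other $x_s$ with $a_i(x_s)=a_i(x)$ when $A_i(\nu)=S^1$, and with $a_i(x_s)=\Psi$ otherwise. Therefore $\cK_\nu$ is generated by the coherent sheaves
\[
\cO(\chi)/(\xi_{\alpha_i}\mid a_i(x)=\Phi),\qquad\chi\in\ZZ^{R(\nu)},
\]
as $t$ and the forbidden object $x\in O(\nu(t))$ vary.

On the sheaf side, the stalk at $\gamma$ is corepresented by some $\cO(\chi)$. Every $\chi$ occurs for a loop passing transversally through the image of $x$ at time $t$, since we may insert meridians. Computing in a generic necklace containing $\gamma$, we see that the map $F_\gamma\to F_{\gamma_i}$ is induced by the 2-morphism of $\Pi$ which inserts a meridian of $D_i$ at time $t$. Up to a unit, this is $\xi_{\alpha_i}$. So the displayed sheaves corepresent exactly the microstalks $m_{\nu,\gamma,t}$ with $\gamma(t)$ forbidden, and $\varprojlim\cK_\nu^\perp=\Sh^!_{\Lambda(\LL)}(\fL X)$.
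\end{proof}

Together with Theorem \ref{thm:equiv} and Proposition \ref{prop:rotation}, this completes the proof of Theorem \ref{thm:A}.

\end{document}
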